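\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\CP{\mathbb{C}\mathrm{P}}
\def\RP{\mathbb{R}\mathrm{P}}
\def\wG{w_{\mathrm{G}}}
\def\fm{{\mathfrak m}}
\DeclareMathOperator{\ini}{in}

\begin{document}

\title{Pinwheel barriers and B\'ezout's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{symplectic embedding, Lagrangian barrier, pinwheel, Markov number}

\begin{abstract}
Brendel and Schlenk showed that removing the Lagrangian pinwheel that belongs to the
largest entry~$p$ of a Markov triple $(p,b,c)$ lowers the Gromov width of~$\CP^2$
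from~$1$ to~$bc/p$. We give a short proof that takes place in~$\CP^2$ itself.
We let Gromov's lines break along the pinwheel and read off the area of the pieces
from B\'ezout's theorem. The proof needs no surgery, no curve counting invariant,
and no modification of the almost toric fibration near the pinwheel.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The problem}

Write $B^4(\alpha)$ for the open ball in~$\CC^2$ whose radius~$R$ satisfies
$\pi R^2=\alpha$. The Gromov width of a symplectic four-manifold~$M$ is
$$
\wG(M)=\sup\{\alpha \mid \text{there is a symplectic embedding } B^4(\alpha)\to M\}.
$$
We scale the Fubini--Study form~$\omega$ on~$\CP^2$ so that lines have area~$1$.
Then $\wG(\CP^2)=1$, whereas Biran~\cite{Bi} found that
$\wG(\CP^2\setminus\RP^2)=\frac12$. He called a Lagrangian whose removal lowers the
Gromov width a \emph{barrier}. The purpose of this paper is to give a simpler proof
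of the following extension of his result. The terms in it are explained below.

\begin{theorem}[Brendel--Schlenk~\cite{BS}] \label{t:width}
Let $p$ be an entry of a Markov triple~$\fm$, with Markov pinwheel
$L_p^\fm\subset\CP^2$. Mutate the other two entries of~$\fm$ until the triple has the
form $(p,b,c)$ with $p\geqslant b\geqslant c$. Then
$$
\wG\bigl(\CP^2\setminus L_p^\fm\bigr)=\frac{bc}{p}.
$$
\end{theorem}

The case of $\RP^2$, where $p=2$, shows what to look for. A complex line with a real
equation is cut by~$\RP^2$ into two discs of area~$\frac12$. These open discs are
pairwise disjoint and fill $\CP^2\setminus\RP^2$. We shall find nearly the same picture
for every pinwheel, and for every almost complex structure on the complement that is
standard near the pinwheel.

\subsection{Markov triples}

A \emph{Markov triple} is a solution in positive integers of
$$
p^2+b^2+c^2=3pbc .
$$
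Its entries are pairwise coprime, see~\cite{Ai}. A \emph{mutation} replaces one entry
by the other root of this equation, for instance $p$ by $3bc-p$.

\begin{lemma} \label{l:markov}
Let $(p,b,c)$ be a Markov triple with $p\geqslant b\geqslant c$ and $p\geqslant 2$.
Then $p$ is prime to~$3$, and $h:=\frac{bc}{p}$ satisfies $\frac13<h\leqslant\frac12$.
\end{lemma}

\begin{proof}
If $3$ divided $p$, it would divide $b^2+c^2$ and hence both $b$ and~$c$.
The polynomial $t^2-3bc\,t+b^2+c^2$ has the positive roots $p$ and $3bc-p$, and its
value at~$b$ is $2b^2+c^2-3b^2c\leqslant0$. Since $p>b$, we get
$0<3bc-p\leqslant b\leqslant bc$.
\end{proof}

Unless stated otherwise, $(p,b,c)$ and $h$ are from now on as in this lemma.

\subsection{Lagrangian pinwheels}

A \emph{$p$-pinwheel} is a disc attached to a circle by a $p$-fold covering map. It has
$H_1=\ZZ_p$ and $H_2=0$. For $q$ prime to~$p$, let $B_{p,q}$ be the Milnor fibre of the
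quotient singularity $\frac1{p^2}(1,pq-1)$. This Liouville domain has as its skeleton a
$p$-pinwheel~$L_{p,q}$, to which it is homotopy equivalent, and its boundary is the link
of the singularity with the standard contact structure
\cite[Sections~2.1 and~2.2]{ES}. As in~\cite{BS}, a subset $L\subset\CP^2$ is a
\emph{Lagrangian $(p,q)$-pinwheel} if a symplectomorphism between neighbourhoods takes
it to $L_{p,q}\subset B_{p,q}$. The sign of~$q$ plays no role.

We say that $L$ has \emph{type $(p,b,c)$} if $bq\equiv3c \pmod p$ for one choice of this
sign. In that case $b^2(pq-1)\equiv c^2 \pmod{p^2}$ by the Markov equation. So the
singularity is $\CC^2/\Gamma$, where the group~$\Gamma$ of $p^2$-th roots of unity acts by
$$
\zeta\cdot(y,z)=(\zeta^{b^2}y,\;\zeta^{c^2}z).
$$
The Liouville flow identifies $B_{p,q}\setminus L_{p,q}$ with the negative half of the
symplectization of the link, and this symplectization is $(\CC^2\setminus0)/\Gamma$.
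For small $r>0$ we thus have compact neighbourhoods $U_r\simeq L$ of~$L$, which shrink
to~$L$ as $r\to0$, with
\begin{equation} \label{e:end}
U_r\setminus L=\{0<|y|^2+|z|^2\leqslant r^2\}/\Gamma .
\end{equation}
On $U_r$ we have $\omega=d\lambda$, and in the coordinates~\eqref{e:end} the Liouville
form~$\lambda$ is the radial primitive of the standard symplectic form.

\subsection{Main results}

Put $X=\CP^2\setminus L$. An $\omega$-compatible almost complex structure~$J$ on~$X$ is
\emph{standard near~$L$} if for some~$r$ it is the usual complex structure
on~\eqref{e:end}. A \emph{$J$-curve} is the image of a proper $J$-holomorphic map from a
Riemann surface that is an embedding away from a countable set. It is
\emph{irreducible} if the Riemann surface is connected. The upper bound in
Theorem~\ref{t:width} comes from the following result.

\begin{theorem} \label{t:curves}
Let $L\subset\CP^2$ be any Lagrangian pinwheel of type $(p,b,c)$, and let $J$ be
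standard near~$L$. Then every point of~$X$ outside of at most two irreducible $J$-curves
lies on a $J$-curve of area~$\frac{bc}{p}$.
\end{theorem}

In~\cite{BS}, both bounds begin by rebuilding an almost toric fibration in a thin
neighbourhood of the pinwheel. The upper bound continues with a symplectic cut and a
resolution of the resulting singularities. The Gromov invariant of a sphere in the new
manifold is then computed with the help of the adjunction formula and automatic
transversality. None of these steps occurs here. For the lower bound we place the ball
on one side of the pinwheel. For the upper bound we take limits of lines, and then apply
B\'ezout's theorem together with the classical fact that two plane curve germs intersect
at least with the product of their multiplicities. No genericity of~$J$ is needed.

The idea of degenerating lines along a pinwheel is due to Evans and Smith~\cite{ES},
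who were inspired by Vianna~\cite{Vi}. Using the orbifold adjunction and index formulas,
they found among the limits curves whose link is the $(b^2,c^2)$-torus knot. Their
analysis is carried further in~\cite{ABEHS}, where it leads to a ruling of the rational
blow-up and to the uniqueness of pinwheels up to Hamiltonian isotopy. What we add is that
the area of the limit curves is already forced by intersecting two of them.
For barrier results on more general skeleta see~\cite{Ga}.

\medskip\noindent
{\bf Structure of the paper.}
Section~\ref{s:atf} recalls the definition of Markov pinwheels.
Section~\ref{s:bezout} is topological and contains B\'ezout's theorem for~$X$ and a
congruence that follows from it. Both theorems are proved in Section~\ref{s:proof}.

\section{Almost toric fibrations} \label{s:atf}

We use the following standard facts, for which we refer to \cite{Sy,Vi,Ev}.
Every Markov triple $\fm=(p,b,c)$, ordered or not, comes with an almost toric fibration
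$\pi_\fm\colon\CP^2\to\Delta_\fm$. The base is a triangle of area~$\frac12$. Its vertices
are labelled by $p,b,c$, and the opposite edges have integral affine lengths
$\frac p{bc},\frac b{pc},\frac c{pb}$. The vertices are joined to the three nodes by
disjoint segments $\sigma_p,\sigma_b,\sigma_c$, called cuts, which point towards a common
interior point without reaching it. The preimage of an open convex set
$T\subset\Delta_\fm$ that misses the cuts is symplectomorphic to $T\times\RR^2/\ZZ^2$.

\begin{definition}
The \emph{Markov pinwheel} $L_p^\fm$ is the visible Lagrangian over~$\sigma_p$.
\end{definition}

For $p\geqslant2$ it is a Lagrangian $(p,q)$-pinwheel with $bq\equiv\pm3c \pmod p$,
see \cite[Example~2.6, Remarks~2.7 and~2.9]{ES}. For $p=1$ it is an embedded closed
Lagrangian disc.

A \emph{nodal slide} moves a node along the line of its cut, and alters the fibration only
over a small neighbourhood of the segment concerned. A mutation of the entry~$b$ is
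realized by sliding its node through the common interior point and redrawing the base,
and likewise for~$c$. These slides stay away from~$\sigma_p$, so they do not move the
set~$L_p^\fm$, as was noted in~\cite{BS}. In Theorem~\ref{t:width} we may therefore
assume that $\fm=(p,b,c)$ with $p\geqslant b\geqslant c$.

\section{Intersection numbers in the complement of a pinwheel} \label{s:bezout}

Let $L$ be a Lagrangian pinwheel of type $(p,b,c)$. As in \cite[Lemma~2.16]{ES},
consider the Mayer--Vietoris sequence of $\CP^2=X\cup U_r$,
$$
0\to H_2(X)\to H_2(\CP^2)\to\ZZ_{p^2}\to\ZZ_p\oplus H_1(X)\to0 .
$$
The last group is cyclic of order dividing~$p^2$, so the order of $H_1(X)$ is prime
to~$p$ and divides~$p$. Hence
\begin{equation} \label{e:hom}
H_1(X)=0 \qquad\text{and}\qquad H_2(X)=p\,H_2(\CP^2).
\end{equation}

\subsection{Plane curve germs}

For coprime germs $f,g\in\CC\{y,z\}$, the intersection multiplicity
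$I(f,g)=\dim\CC\{y,z\}/(f,g)$ is the linking number of the links of $f$ and~$g$ in a
small sphere \cite[Chapter~5]{Wa}. Give $y$ the weight~$b^2$ and $z$ the weight~$c^2$.
Let $\nu(f)$ be the least weight of a monomial in~$f$, and let $\ini f$ be the sum of
the terms of this weight.

\begin{lemma} \label{l:local}
We have $I(f,g)\geqslant \nu(f)\,\nu(g)/(b^2c^2)$, with equality if and only if
$\ini f$ and $\ini g$ have no common zero in $\CC^2\setminus0$.
\end{lemma}

\begin{proof}
Substitute $y=s^{b^2}$ and $z=t^{c^2}$. This multiplies $I$ by $b^2c^2$, because
$\CC\{s,t\}$ is free of that rank over $\CC\{y,z\}$. It turns $\nu$ into the ordinary
multiplicity and $\ini$ into the equation of the tangent cone. Now use that the
intersection multiplicity is at least the product of the multiplicities, with equality
exactly if there is no common tangent \cite[Section~I.3]{GLS}.
\end{proof}

\subsection{B\'ezout's theorem}

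By a \emph{cycle} we mean a locally finite, piecewise smooth, integral $2$-cycle~$S$
in~$X$ which for small~$r$ is given in~\eqref{e:end} by a $\Gamma$-invariant complex
curve $\{f_S=0\}$, where $f_S\in\CC\{y,z\}$ is reduced. For compact~$S$ we take $f_S=1$.
Write $\omega(S)=\int_S\omega$ and $\nu(S)=\nu(f_S)$. If $f_S$ and $f_{S'}$ are coprime,
then $S$ and~$S'$ meet in a compact set, so they have an intersection number
$S\cdot S'\in\ZZ$.

\begin{lemma} \label{l:bezout}
For every cycle $S$ we have $p\,\omega(S)\in\ZZ$. If $f_S$ and $f_{S'}$ are coprime, then
\begin{equation} \label{e:bezout}
\omega(S)\,\omega(S')=S\cdot S'+\frac{I(f_S,f_{S'})}{p^2}.
\end{equation}
\end{lemma}

\begin{proof}
For small $r$, the set $K=S\cap\partial U_r$ is a link. Since $H_1(U_r)=\ZZ_p$, it bounds
a chain~$Q$ in~$U_r$ with coefficients in $\frac1p\ZZ$. By Stokes' theorem, $Q$ and
$S\cap U_r$ both have area $\int_K\lambda$. Replacing $S\cap U_r$ by~$Q$ therefore
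produces a $\frac1p\ZZ$-cycle in~$\CP^2$ of class $\omega(S)[\CP^1]$. This proves the
first claim.

Doing the same for~$S'$, we obtain $\omega(S)\,\omega(S')=S\cdot S'+Q\cdot Q'$.
As $U_r$ is a rational homology ball, $Q\cdot Q'$ is the linking number of $K$ and~$K'$
in $\partial U_r=S^3/\Gamma$. Passing to preimages in~$S^3$ multiplies this number
by~$p^2$ and gives $I(f_S,f_{S'})$.
\end{proof}

\subsection{A congruence}

\begin{lemma} \label{l:congruence}
For every cycle $S$,
$$
h\,\omega(S)-\frac{\nu(S)}{p^2}\;\in\;\tfrac12\ZZ .
$$
\end{lemma}

\begin{proof}
We use two test cycles. The bivector field $yz\,\partial_y\wedge\partial_z$ is
$\Gamma$-invariant. Extend it to a section of $\Lambda^2_\CC TX$ transverse to zero.
Its zero set is a cycle~$D$ with $f_D=yz$ that is dual to~$c_1(X)$. By~\eqref{e:hom}
there is a compact cycle of area~$p$. It has intersection number $3p$ with~$D$, and so
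$\omega(D)=3$ by~\eqref{e:bezout}.

Next, the curve $y^{c^2}=z^{b^2}$ is $\Gamma$-invariant, and since $H_1(X)=0$ it extends
to a cycle~$F_1$. Define $j\in\frac1p\ZZ$ by $\omega(F_1)=h+j$. The Hamiltonian flow of
a cut-off of~$|y|^2$ rotates~$y$ near~$L$. It moves $F_1$ to cycles~$F_\tau$ of the same
area with germs $y^{c^2}-\tau z^{b^2}$, for all $\tau\in S^1$.

We now read~\eqref{e:bezout} modulo~$\ZZ$ for the pairs $(F_1,D)$, $(F_1,F_{-1})$ and
$(F_\tau,S)$. The equality case of Lemma~\ref{l:local} applies to the first two, and to
the third for all but finitely many~$\tau$. We find
$$
3(h+j)\equiv\frac{b^2+c^2}{p^2}=3h-1,\qquad
(h+j)^2\equiv h^2,\qquad
(h+j)\,\omega(S)\equiv\frac{\nu(S)}{p^2}.
$$
The first relation gives $3j\in\ZZ$, whence $j\in\ZZ$ because $p$ is prime to~$3$.
The second then gives $2hj\in\ZZ$, so $p$ divides~$2j$. Therefore
$j\,\omega(S)\in\frac12\ZZ$, and the third relation proves the lemma.
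\end{proof}

\section{Proof of Theorems~\ref{t:width} and~\ref{t:curves}} \label{s:proof}

Let $\fm=(p,b,c)$ with $p\geqslant b\geqslant c$, and let $L=L_p^\fm$.
If $p=1$, then $L$ is a Lagrangian disc. Shrinking it within itself extends to a
Hamiltonian isotopy, so $L$ can be moved into any non-empty open set, and
$\wG(X)=\wG(\CP^2)=1$. We thus assume that $p\geqslant2$.

\medskip\noindent
{\bf Step 1.} $\wG(X)\geqslant h$.

\smallskip
The edge of $\Delta_\fm$ opposite to the vertex~$p$ has affine length~$\frac1h$, and the
area is~$\frac12$. So we can choose integral affine coordinates in which this edge lies
on the first axis and the vertex is $(0,h)$. The line through~$\sigma_p$ divides the
edge into two intervals. The longer one has length at least $\frac1{2h}\geqslant2h$,
and hence contains $[kh,(k+1)h]$ for some $k\in\ZZ$. The open triangle~$T$ with vertices
$$
(0,h),\qquad (kh,0),\qquad ((k+1)h,0)
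$$
therefore misses~$\sigma_p$. Since $(k,-1)$ and $(k+1,-1)$ form a basis of~$\ZZ^2$,
it is integral affine equivalent to $\triangle(h)$, where
$\triangle(s)=\{x_1,x_2>0,\ x_1+x_2<s\}$.

Let $\alpha<s<h$, and take a copy of $\triangle(s)$ whose closure lies in~$T$. Shorten
$\sigma_b$ and~$\sigma_c$ by nodal slides until they miss this copy. This does not
affect~$L$, so $X$ contains $\triangle(s)\times\RR^2/\ZZ^2$. By
Traynor~\cite[Section~5]{Tr}, the ball $B^4(\alpha)$ embeds symplectically into
$\triangle(s)\times(0,1)^2$. This completes Step~1.

\medskip\noindent
{\bf Step 2.} $\wG(X)\leqslant h$.

\smallskip
Given Theorem~\ref{t:curves}, this is Gromov's non-squeezing argument~\cite{Gr}.
Let $\varphi$ be a symplectic embedding into~$X$ of the closed ball of radius~$R$.
Its image misses~$U_r$ for small~$r$. We can therefore choose~$J$ standard near~$L$ such
that $\varphi$ is holomorphic. By Theorem~\ref{t:curves} there are points~$w$ arbitrarily
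close to~$0$ for which $\varphi(w)$ lies on a $J$-curve~$C$ of area~$h$. A closed analytic
curve through the centre of an open ball of radius~$\rho$ has area at least $\pi\rho^2$,
see~\cite{Ch}. Applied to $\varphi^{-1}(C)$, this gives $\pi(R-|w|)^2\leqslant h$.
Hence $\pi R^2\leqslant h$, and Theorem~\ref{t:width} follows. \qed

\medskip
For Theorem~\ref{t:curves} we need three standard results on holomorphic curves.

\begin{itemize}
\item \emph{Lines} \cite[2.4.A]{Gr}. For every compatible almost complex structure
on~$\CP^2$, any two points lie on an embedded holomorphic sphere of area~$1$.

\item \emph{Compactness} (\cite[Proposition~3.3]{Ta}, see also~\cite{FH}).
Let $X_1\subset X_2\subset\cdots$ be open sets that exhaust~$X$, and let $C_n$ be a
$J$-curve in~$X_n$ of area at most~$1$. Then a subsequence converges, in the Hausdorff
sense on compact sets, to a $J$-curve in~$X$ of area at most~$1$.

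\item \emph{Positivity of intersections} \cite[Appendix~E]{MS}. Distinct irreducible
$J$-curves meet in isolated points, each of which counts positively.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:curves}]
Let $x,x'\in X$. For large $n$, choose a compatible almost complex structure on~$\CP^2$
that equals~$J$ on $X_n=\CP^2\setminus U_{1/n}$, and intersect its line through $x$
and~$x'$ with~$X_n$. Compactness shows:
\begin{equation} \label{e:two}
\text{Any two points of $X$ lie on a $J$-curve of area at most $1$.}
\end{equation}
Call an irreducible $J$-curve \emph{small} if its area is at most~$1$.
By~\eqref{e:two} the small curves cover~$X$, so there are infinitely many of them.

Let $C$ be a small curve. Near~$L$ it lifts to a closed analytic curve in a punctured
ball, whose closure is analytic by the Remmert--Stein theorem~\cite{Ch}. Thus $C$ is a
cycle. It is not compact, since by~\eqref{e:hom} the area of a compact cycle is a
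multiple of~$p$. Hence $\nu(C)>0$, and so
$h\,\omega(C)-\nu(C)/p^2<h\leqslant\frac12$. By Lemma~\ref{l:congruence} the left hand
side is then at most~$0$, that is,
$$
\nu(C)\geqslant pbc\;\omega(C).
$$
Let $C'$ be another small curve. By positivity of intersections, $f_C$ and $f_{C'}$ are
coprime and $C\cdot C'\geqslant0$. Lemmas~\ref{l:bezout} and~\ref{l:local} give
\begin{equation} \label{e:chain}
\omega(C)\,\omega(C')
\;=\;C\cdot C'+\frac{I(f_C,f_{C'})}{p^2}
\;\geqslant\;\frac{\nu(C)\,\nu(C')}{(pbc)^2}
\;\geqslant\;\omega(C)\,\omega(C').
\end{equation}
So equality holds throughout, which means that
\begin{enumerate}
\item[(i)] $C$ and $C'$ are disjoint,
\item[(ii)] $\ini f_C$ and $\ini f_{C'}$ have no common zero in $\CC^2\setminus0$,
\item[(iii)] $\nu(C)=pbc\;\omega(C)$.
\end{enumerate}

Call $C$ \emph{special} if $\ini f_C$ vanishes at $(1,0)$ or at $(0,1)$. By~(ii), at most
two small curves are special. If $C$ is not special, then $\ini f_C$ contains a power
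of~$y$ and a power of~$z$. Hence $\nu(C)$ is divisible by $b^2$ and by~$c^2$, and thus
by $b^2c^2$. By~(iii), $\omega(C)$ is then a positive integer multiple of~$h$.

Finally, fix a small curve $C$ that is not special. Pick $x\in C$, and pick $x'$ outside
of~$C$ and of the special curves. Consider the $J$-curve through $x$ and~$x'$ given
by~\eqref{e:two}. Its component through~$x$ is~$C$, by~(i). Its component through~$x'$ is
a different small curve that is not special, and so has area at least~$h$.
Since $h>\frac13$, we obtain
$$
\omega(C)\leqslant1-h<2h .
$$
Therefore $\omega(C)=h$. As the small curves cover~$X$, the theorem is proved.
\end{proof}

\begin{remarks}
{\bf 1.} Balls over triangles that stand on the longest edge of~$\Delta_\fm$ were used
before in \cite{LOV} and~\cite{BS}. The point of Step~1 is that such a triangle of full
height fits on one side of~$\sigma_p$, so that the fibration can be left alone near the
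pinwheel.

\medskip\noindent
{\bf 2.\ Relation to the argument of Brendel and Schlenk.}
Our curves of area~$h$ take the place of the sphere over a vertical segment that they
construct after surgery. We never need to know that these curves are rational, embedded
or regular. Step~2 makes no use of an almost toric fibration, and so it proves
$\wG(\CP^2\setminus L)\leqslant\frac{bc}p$ for every Lagrangian pinwheel~$L$ of type
$(p,b,c)$, without appeal to the uniqueness theorem of~\cite{ABEHS}.
\end{remarks}

\end{document}
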